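\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\HFr}{\widehat{\mathrm{HF}}{}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Short proofs of Fr\o yshov's theorems\\ in Yang--Mills Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this note is the map $u$ of degree $4$ on instanton Floer
cohomology. Fr\o yshov \cite{Fr} showed that $u^2-64$ is nilpotent, and built
three theorems on this fact. We give simpler proofs of all three, and of the
nilpotency itself. Our notation and gradings follow \cite{Fr}.

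The first theorem is the simply-connected case of Kronheimer and Mrowka's
finite type conjecture. Write $x$ for the class of a point and
$\A(X)=\mathrm{Sym}(H_0(X;\C)\oplus H_2(X;\C))$.

\begin{thm}\label{T1}
Let $X$ be a closed, oriented, simply-connected, smooth $4$-manifold whose
$b_2^+$ is odd and at least $3$. There is an $n$ such that
$D_X^w((x^2-4)^nz)=0$ for all $w\in H^2(X;\Z)$ and $z\in\A(X)$.
\end{thm}

The proof in \cite{Fr} goes through the exact triangle, the reduced Floer group
and the Freedman--Taylor splitting theorem. Mu\~noz \cite{Mu} uses the structure
of the Fukaya--Floer ring of $S^1\times\Sigma$, and Wieczorek \cite{W} uses
structure formulae for immersed spheres. Like Mu\~noz, we blow up $X$ to get a
surface $\Sigma$ of square zero and apply the Fintushel--Stern formula. However,
we compute no Floer group: it is enough that $\HF^*(S^1\times\Sigma)$ has finite
dimension. An eigenvalue of $x$ other than $\pm2$ would produce a non-zero
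exponential polynomial vanishing on a lattice in $\C$, and there is no such
function. The argument takes a page (Section~\ref{Sfin}) and is independent of
the later sections.

\begin{thm}\label{T2}
The following hold with any coefficient group.
\begin{description}
\item[(i)] Let $P\to Y$ be an $\mathrm{SO}(3)$ bundle whose pull-back to
$\R\times Y$ is non-trivial on a closed, connected, oriented surface of genus
$g$. Then $(u^2-64)^{2^g-1}=0$ on $\HF^*(P)$.
\item[(ii)] If $Y$ is a homology sphere then $u^2-64$ is nilpotent on the
reduced group $\HFr^*(Y)$.
\end{description}
\end{thm}

For (i), the link reduction scheme of \cite{Fr} is replaced by an induction on
$g$, each step of which compares two exact triangles on the same three
manifolds. We make no attempt at the best exponent, which over $\C$ was found by
Chen and Scaduto \cite{CS} from Mu\~noz's description of the Floer ring.

\begin{thm}\label{T3}
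Let $Y$ be a homology sphere and $R$ a ring containing $\frac12$. Then
$u:\HF^q(Y;R)\to\HF^{q+4}(Y;R)$ is bijective for $q\not\equiv4,5\bmod8$.
Consequently $\HF^*(Y;R)$ has period $4$.
\end{thm}

The last theorem concerns
$h(Y)=\frac12\bigl(\chi(\HF^*(Y;\Q))-\chi(\HFr^*(Y;\Q))\bigr)$.

\begin{thm}\label{T4}
The invariant $h$ is integer valued, and:
\begin{description}
\item[(i)] $h(Y_1\#Y_2)=h(Y_1)+h(Y_2)$.
\item[(ii)] If $Y=\partial X$, with $X$ smooth, compact, oriented and negative
definite, then $h(Y)\ge0$. If the form of $X$ is not diagonalizable over $\Z$
then $h(Y)>0$.
\item[(iii)] $h(\Sigma(2,3,5))=1$.
\end{description}
\end{thm}

The hard part is (i). In \cite{Fr} it rests on a product formula, a surgery
estimate and the calculation of $h$ for multiples of the Poincar\'e sphere. The
other known route is the connected sum theorem for the equivariant complex
(\cite{Fu}, \cite[\S7.4]{D2}, \cite[\S6]{DS}, \cite[Theorem~3.10]{ADHLP}). We
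need none of these. One cochain on $Y_1$ gives a map from the complex of $Y$ to
that of $Y_1\#Y$. This map commutes with surgery on $Y$, so its effect on $h$
can be read off at $Y=S^3$.

The foundations that we assume are listed in Section~\ref{Spre}. Some steps are
not new, notably the passage from (i) to (ii) in Theorem~\ref{T2} and
Donaldson's count of reducibles. These are proved here too, and credited where
they occur.

\section{Preliminaries}\label{Spre}

All $3$-manifolds are closed, connected and oriented. We specify an
$\mathrm{SO}(3)$ bundle over $Y$ by a closed $1$-manifold $\omega$ dual to
$w_2$, and use gauge transformations of determinant one. Call $(Y,\omega)$
\emph{odd} if $\omega$ has odd intersection with some closed oriented surface.
These are the non-trivial admissible bundles.

\subsection{Floer complexes and cobordisms}\label{Scob}

This material can be found, up to normalization, in Donaldson's book
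\cite[Chapters~5--7]{D2}; see also \cite[\S2]{Da} and \cite[\S6.6]{DLVW}. It is
what is needed to define $u$, $\HFr^*$ and $h$ as invariants.

The Floer complex $(C,d)$ of a homology sphere or odd pair is finitely
generated, free and $\Z/8$ graded (relatively so for an odd pair). The class
$4\mu(x)$ gives a map $v:C\to C$ of degree $4$, which induces $u$. For a
homology sphere, trajectories of index one to and from the trivial connection
$\theta$ give $\delta:C^4\to\Z$ and $\delta'\in C^1$. We extend $\delta$ by zero
to the other degrees. For an odd pair put $\delta=0$ and $\delta'=0$. Then
\begin{equation}\label{rel}
\delta d=0,\qquad d\delta'=0,\qquad vd-dv=2\delta'\delta.
\end{equation}
By parity of degrees $\delta v^n\delta'=0$, so induction gives $\delta v^nd=0$
and $dv^n\delta'=0$.

Let $W$ be a connected cobordism from $Y$ to $Y'$, with a bundle and a path
joining the base-points. We allow two cases. Either one of the ends is odd, and
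we put $c=0$; or both ends are homology spheres, the bundle is trivial,
$H_1(W;\Z)=0$ and $b_2^+(W)=0$, and we put $c=1$. In the second case we call $W$
\emph{definite}. Instantons of index $0$ give $f:C(Y)\to C(Y')$. Those with one
trivial limit give $\epsilon:C(Y)\to\Z$ and $\epsilon'\in C(Y')$. Instantons of
index $3$, cut down along the path, give $\phi:C(Y)\to C(Y')$. One has
\begin{equation}\label{mor}
\begin{gathered}
df=fd,\qquad \delta f=c\delta+\epsilon d,\qquad f\delta'=c\delta'+d\epsilon',\\
vf-fv=2\delta'\epsilon+2\epsilon'\delta+d\phi+\phi d.
\end{gathered}
\end{equation}

For homology spheres and a field $\F$ of characteristic other than $2$, these
identities say that $E(Y)=(C\oplus C\oplus\Z)\otimes\F[t]$ is a complex and
$\Phi_W:E(Y)\to E(Y')$ a chain map, where
\begin{align*}
\partial(a,b,p)&=(da,\ (v-t)a-db+\delta'p,\ -2\delta a),\\
\Phi_W(a,b,p)&=(fa,\ \phi a+fb-\epsilon'p,\ cp-2\epsilon a).
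\end{align*}
Up to $\F[t]$-linear chain homotopy, $\Phi_W$ is independent of the auxiliary
data in the interior of $W$, and $\Phi_{W'\circ W}=\Phi_{W'}\Phi_W$. These
statements and \eqref{mor} are proved by counting the ends of $1$-manifolds cut
out of moduli spaces of index at most $4$, for one metric or a path of metrics.

Cobordisms with several incoming ends, all ends being odd, induce multilinear
maps on $\HF^*$. These are compatible with gluing along an end. If the cobordism
is connected they commute with $u$ in each variable.

\subsection{Closed $4$-manifolds}\label{Sclosed}

Let $X$ be as in Theorem~\ref{T1}. We use two facts about $D_X^w$.

\emph{Gluing} (\cite{D2}; see also \cite{Mu}). Let $\Sigma\subset X$ be a
connected surface with $\Sigma\cdot\Sigma=0$ and $w\cdot\Sigma$ odd. Let
$\A(\Sigma^\perp)$ be generated by $x$ and the classes orthogonal to $\Sigma$.
On this algebra $D_X^w$ factors through the relative invariant of the complement
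of $\Sigma$, a linear map
\[
\A(\Sigma^\perp)\longrightarrow\HF^*(S^1\times\Sigma,S^1\times\mathrm{pt};\C)
\]
which carries multiplication by $x$ and by $\Sigma$ to the operators $u/4$ and
$\mu(\Sigma)$. So if $P$ and $Q$ are polynomials annihilating these two
operators, then
\begin{equation}\label{PQ}
D_X^w(P(x)z)=D_X^w(Q(\Sigma)z)=0\qquad\text{for }z\in\A(\Sigma^\perp).
\end{equation}

\emph{The blow-up formula} (Fintushel and Stern \cite{FS}). There are series
$\beta_i(x,t)=t^i(1+O(t))\in\Q[x][[t]]$, $i=0,1$, such that, with $e$ the
exceptional class,
\[
D^{w+ie}_{X\#\overline{\C P}{}^2}(\exp(te)z)=\pm D_X^w(\beta_i(x,t)z)
\qquad\text{for }z\in\A(X).
\]
Explicitly, $\beta_0=\exp(-xt^2/6)\,\sigma_3(t)$ and
$\beta_1=\exp(-xt^2/6)\,\sigma(t)$, where $\sigma,\sigma_3$ are Weierstrass
functions with $g_2=4(x^2/3-1)$ and $g_3=(8x^3-36x)/27$. The discriminant
$g_2^3-27g_3^2$ equals $16(x^2-4)$. Thus, for a complex number
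$\lambda\ne\pm2$, both $\beta_i(\lambda,t)$ are entire in $t$, and at each point
of the period lattice $\beta_1$ vanishes while $\beta_0$ does not.

\subsection{Floer's exact triangle}\label{Stri}

Let $K\subset Y\setminus\omega$ be a framed knot, $Y_n$ the result of $n$
surgery on $K$, and $K_0\subset Y_0$ the core of the surgery. If each of the
three pairs is odd or a homology sphere, the surgery cobordisms give an exact
sequence
\[
\cdots\to\HF^*(Y,\omega)\to\HF^*(Y_0,\omega\cup K_0)\to\HF^*(Y_1,\omega)
\to\HF^*(Y,\omega)\to\cdots
\]
(\cite{BD}, \cite[Theorem~2.1]{Sc}). The proof in \cite{Sc} identifies one
integral complex with the mapping cone of the other two, so any coefficients may
be used. In particular, for a knot in a homology sphere there is an exact
sequence
\begin{equation}\label{tri}
\HF^*(Y_0,K_0)\to\HF^*(Y)\to\HF^*(Y_{-1})\to\HF^*(Y_0,K_0),
\end{equation}
whose middle map comes from a definite cobordism. We also recall that every
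homology sphere is reached from $S^3$ by a sequence of $\pm1$ surgeries on knots
in homology spheres \cite[Lecture~12]{Sa}.

\section{Finite type of Donaldson invariants}\label{Sfin}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose a connected surface $\Gamma\subset X$ with $k=\Gamma\cdot\Gamma\ge3$. In
the $k$-fold blow-up $\tilde X$, the class $\Sigma=\Gamma+e_1+\dots+e_k$ is
represented by a surface of square zero. Let $P$ and $Q$ be the characteristic
polynomials of $u/4$ and $\mu(\Sigma)$ on the Floer group of $S^1\times\Sigma$.
We show that $n=\deg P$ works.

Fix $w$ and write $D=D_X^w$. Choose $i\in\{0,1\}$ so that $w_0=w+ie_1$ is odd on
$\Sigma$. Then $w_1=w_0+e_2+e_3$ is odd on $\Sigma$ as well. For
$a\in H_2(X;\C)$ the class $\tilde a=a+(a\cdot\Gamma)e_1$ is orthogonal to
$\Sigma$. For $l=0,1$ and $R\in\C[x]$, the blow-up formula gives the following
identity in $\C[[s,t]]$:
\begin{multline}\label{key}
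D^{w_l}_{\tilde X}\bigl(R(x)\exp(s\tilde a+t\Sigma)\bigr)\\
=\pm D\Bigl(R(x)\exp(sa+t\Gamma)\,\beta_i\bigl(x,(a\cdot\Gamma)s+t\bigr)\,
\beta_0(x,t)^{k-3}\,\beta_l(x,t)^2\Bigr).
\end{multline}
By \eqref{PQ}, this series is zero when $P$ divides $R$, and it is annihilated
by $Q(\partial/\partial t)$ for every $R$.

{\bf(I)} Let $I$ be the ideal of those $R\in\C[x]$ with $D(Rz)=0$ for all
$z\in\A(X)$. We claim that $P\in I$. Put $l=0$ and $t=0$ in \eqref{key}. If
$a\cdot\Gamma\ne0$ then $\beta_i(x,(a\cdot\Gamma)s)$ is $s^i$ times a unit of
$\C[x][[s]]$. Since $R$ may be any multiple of $P$, we can cancel this factor,
and we get $D(P(x)x^ja^m)=0$ for all $j,m$. By continuity this holds for every
$a$. The elements $x^ja^m$ span $\A(X)$, and the claim follows.

{\bf(II)} Let $P_0$ generate $I$. As $P_0$ divides $P$, it suffices to show that
its only possible roots are $\pm2$. Suppose $\lambda$ is another root, and put
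\[
L(z)=D\Bigl(\frac{P_0(x)}{x-\lambda}\,z\Bigr).
\]
Then $L\ne0$ and $L(xz)=\lambda L(z)$, so we can choose $a$ with
$L(\exp(sa))\ne0$. For $R=P_0/(x-\lambda)$ the right hand side of \eqref{key} is
$\pm\Xi(s,t)\beta_l(\lambda,t)^2$, where
\[
\Xi(s,t)=L(\exp(sa+t\Gamma))\,\beta_i(\lambda,(a\cdot\Gamma)s+t)\,
\beta_0(\lambda,t)^{k-3}
\]
is non-zero and independent of $l$. Let $\xi(t)$ be a non-zero coefficient of a
power of $s$ in $\Xi$. The two non-zero series
\[
y_l(t)=\xi(t)\,\beta_l(\lambda,t)^2,\qquad l=0,1,
\]
solve $Q(d/dt)y=0$. They are therefore exponential polynomials. The identity
$y_1\beta_0^2=y_0\beta_1^2$ is now one between entire functions, and it shows
that $y_1$ vanishes on the period lattice. So the number of zeros of $y_1$ in
$|t|\le r$ grows at least quadratically in $r$. But $\log|y_1(t)|\le C(1+|t|)$,
so by Jensen's formula this number is $O(r)$, a contradiction.
\end{proof}

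Simple connectivity entered only as the standing hypothesis of \cite{FS}, where
it is noted to be unnecessary. The same proof therefore applies whenever
$b_1(X)=0$.

\section{The nilpotency of $u^2-64$}

For a $\Z[u]$ module $M$ let $\nu(M)\le\infty$ be the least $n\ge0$ with
$(u^2-64)^nM=0$. If $M'\to M\to M''$ is exact then
\begin{equation}\label{sub}
\nu(M)\le\nu(M')+\nu(M'').
\end{equation}

\subsection{Non-trivial bundles}

Write $\nu(Y,\omega)=\nu(\HF^*(Y,\omega;\Z))$ and
$\nu_g=\nu(S^1\times\Sigma_g,S^1\times\mathrm{pt})$.

\begin{prop}\label{genus}
$\nu_g\le2^g-1$.
\end{prop}

Two lemmas precede the proof. The first is the neck-stretching argument of
\cite[\S6]{Fr}. It also shows that the proposition implies Theorem~\ref{T2}(i).

\begin{lemma}\label{neck}
If the bundle of $(Y,\omega)$ is non-trivial on a connected surface
$\Sigma\subset\R\times Y$ of genus $g$, then $\nu(\HF^*(Y,\omega;G))\le\nu_g$
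for every $G$.
\end{lemma}

\begin{proof}
The normal bundle of $\Sigma$ is trivial. The complement of $D^2\times\Sigma$ in
the cylinder gives a map
\[
m:\HF^*(S^1\times\Sigma,S^1\times\mathrm{pt};\Z)\otimes\HF^*(Y,\omega;G)
\to\HF^*(Y,\omega;G).
\]
If $\psi$ is the relative invariant of $D^2\times\Sigma$, then $m(\psi,b)=\pm b$
by gluing. Hence $(u^2-64)^nb=\pm m((u^2-64)^n\psi,b)$.
\end{proof}

\begin{lemma}\label{torus}
$\nu_0=0$ and $\nu_1=1$.
\end{lemma}

\begin{proof}
The odd bundle over $S^1\times S^2$ has no flat connections. The one over $T^3$
has two, which are non-degenerate and differ in degree by $4$ \cite{BD}. The map
$u$ interchanges the two summands $\Z$, so $u^2$ is multiplication by an integer
$N$. Let $X$ be an elliptic $K3$ surface and let $w$ be dual to a section. Then
$D_X^w(1)=\pm1$ \cite{KM1}, and $w$ is odd on a fibre. Applying \eqref{PQ} to
the fibre gives
\[
D_X^w((x^2-4)^n)=\pm(N/16-4)^n.
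\]
By Theorem~\ref{T1}, $N=64$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{genus}]
Let $\Sigma$ have genus $g\ge2$, and let $Y=S^1\times\Sigma$. Choose simple
closed curves $\gamma,\gamma'\subset\Sigma$ crossing once, and a point $p$ on
neither. Give $K=\{1\}\times\gamma$ the framing from $\{1\}\times\Sigma$. We use
the exact triangle of $K$ twice, with
\[
\omega=S^1\times\{p\}\qquad\text{and}\qquad
\omega'=\omega\cup(\{-1\}\times\gamma).
\]
All six pairs are odd, because of a third copy of $\Sigma$. We make three
observations.

(a) In $Y_0$ the surface $\{1\}\times\Sigma$ compresses along $K$ to a surface
of genus $g-1$. This meets $K_0$ twice, and each of $\omega,\omega'$ once. By
Lemma~\ref{neck}, both bundles over $Y_0$ have $\nu\le\nu_{g-1}$.

(b) The torus $S^1\times\gamma'$ meets $K$ once, so the meridian of $K$ bounds
in $Y\setminus K$. Hence the longitude bounds in $Y_1$, and so does the parallel
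curve $\{-1\}\times\gamma$. Thus $\omega$ and $\omega'$ define the same bundle
over $Y_1$.

(c) The same torus meets $\omega'$ once, so $\nu(Y,\omega')\le1$ by
Lemmas~\ref{neck} and~\ref{torus}.

Now \eqref{sub}, applied to each triangle in turn, gives
\[
\nu_g\le\nu_{g-1}+\nu(Y_1,\omega)=\nu_{g-1}+\nu(Y_1,\omega')\le2\nu_{g-1}+1.
\qedhere
\]
\end{proof}

Surgery on a curve in a fibre is a familiar way of lowering the genus in an
exact triangle; compare \cite{OS} and \cite{KM2}. For a recent comparison of two
triangles that differ only in their bundles, see \cite{DLMS}.

\subsection{Homology spheres}

Fix a coefficient group $G$. Let $\delta_n:\HF^*(Y)\to G$ be induced by
$\delta v^n$, and let $\delta'_n$ be the integral class of $v^n\delta'$. Put
\[
Z=\bigcap_{n\ge0}\ker\delta_n,\qquad B=\sum_{n\ge0}G\delta'_n,\qquad
\HFr^*(Y)=Z/B.
\]
By \eqref{rel}, $v$ preserves the cocycles representing $Z$ and those
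representing $B$, so it induces a map $u$ on $\HFr^*(Y)$. For an odd pair
$\HFr^*=\HF^*$. The rest of this subsection follows \cite{Fr}.

\begin{lemma}\label{red}
Each cobordism map $f$ in \eqref{mor} induces a $\Z[u]$-linear map of reduced
groups. If the cobordism is definite then $f^{-1}(Z)=Z$ and $f(B)=B$.
\end{lemma}

\begin{proof}
Let $a$ be a cocycle with $\delta v^ia=0$ for $i<n$. By \eqref{rel},
$a,va,\dots,v^na$ are cocycles. By \eqref{rel} and \eqref{mor},
\[
v^nfa-fv^na=\sum_{i<n}v^{n-1-i}(2\delta'\epsilon+d\phi)v^ia
\]
is a coboundary plus a combination of $\delta',\dots,v^{n-1}\delta'$. Applying
$\delta$ gives $\delta_nf[a]=c\,\delta_n[a]$. Taking $a=\delta'$ gives
$f\delta'_n\equiv c\,\delta'_n$ modulo $\delta'_0,\dots,\delta'_{n-1}$. These two
formulae show that $f$ preserves $Z$ and $B$, and for $c=1$ they give the second
assertion. The case $n=1$ shows that $fu=uf$ on $Z/B$.
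\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
By Lemma~\ref{red}, the sequence \eqref{tri} remains exact at its two middle
terms when these are replaced by the reduced groups, and it is then
$\Z[u]$-linear. Its outer terms have finite $\nu$ by part (i). By \eqref{sub},
$\nu(\HFr^*(Y))$ is finite if and only if $\nu(\HFr^*(Y_{-1}))$ is. Such
surgeries and their inverses connect $Y$ to $S^3$, whose Floer group is zero.
\end{proof}

\section{The trivial connection and periodicity}\label{SJ}

Let $Y$ be a homology sphere, and take coefficients in a field $\F$ of
characteristic other than $2$. We record the groups $\HF^*/Z$ and $B$ in a
single rational function, in the manner of \cite{Da} and \cite{DS}. By $\deg$ of
a rational function we mean the largest exponent in its expansion at $t=\infty$.

Define $\rho:E(Y)\otimes\F(t)\to\F(t)$ by
\[
\rho(a,b,p)=p-2\delta(t-v)^{-1}b=p-2\sum_{n\ge0}t^{-n-1}\delta v^nb.
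\]
Since $\delta v^nd=0$ and $\delta v^n\delta'=0$, we have $\rho\partial=0$. The
element $\zeta=((t-v)^{-1}\delta',0,1)$ is a cocycle with $\rho(\zeta)=1$. The
space $E(Y)\otimes\F(t)$ has dimension $2\dim C+1$, and $\partial$ is injective
on its first summand. Its cohomology therefore has dimension one, and $\rho$
identifies it with $\F(t)$.

Let $J(Y)\subset\F(t)$ be the image under $\rho$ of the cocycles of $E(Y)$
itself. This is a non-zero, finitely generated $\F[t]$ module, so it has a
single generator $j=j(Y)$.

\begin{lemma}\label{J}
$J(Y)$ consists of the functions $p-2\delta(t-v)^{-1}b$ with $p\in\F[t]$,
$b\in C$ and $db=p(v)\delta'$. Put $n=\max(0,-\deg j)$ and $m=\max(0,\deg j)$.
Then $\delta_0,\dots,\delta_{n-1}$ are coordinates on $\HF^*/Z$, and
$\delta'_0,\dots,\delta'_{m-1}$ is a basis of $B$. Finally, $\deg j$ is even.
\end{lemma}

\begin{proof}
Let $(a,b,p)$ be a cocycle. Dividing $b$ by $t-v$ and subtracting a coboundary
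$\partial(a',0,0)$, we may assume that $b$ is independent of $t$. The equation
$(t-v)a=\delta'p-db$ then forces $db=p(v)\delta'$. Conversely, such a pair $b,p$
is completed to a cocycle by $a=\frac{p(t)-p(v)}{t-v}\delta'$.

Consider the map $J(Y)\to\F[t]$ that takes the polynomial part $p$. By the
description just given, its kernel is identified with $\HF^*/Z$ through
$[b]\mapsto\sum t^{-i-1}\delta_i[b]$, and its cokernel with $B$ through
$t^i\mapsto\delta'_i$. On the other hand, $J(Y)$ has the basis $j,tj,t^2j,\dots$,
with one element of each degree $\ge\deg j$. So the coefficients of
$t^{-1},\dots,t^{-n}$ are coordinates on the kernel, and $1,\dots,t^{m-1}$ is a
basis of the cokernel.

It follows that $|\deg j|=\dim\HF^*-\dim\HFr^*$. The first dimension is even,
since $\chi(\HF^*)$ is $\pm2$ times Casson's invariant \cite{T}. The second is
even because $u$ is an automorphism of $\HFr^*$ of degree $4$, by
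Theorem~\ref{T2}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T2}(ii), $u$ is invertible on $\HFr^*(Y;R)$. This settles the
degrees $q\equiv2,3\bmod4$, in which $\HF^q=\HFr^q$. There remain $q=0$ and
$q=1$.

First let $R=\F$. The numbers $n,m$ of Lemma~\ref{J} are even. The map $u$ takes
$Z^0=\HFr^0$ isomorphically to $Z^4=\HFr^4$. It is also bijective on the
quotients by these subspaces, since it pulls the coordinates
$\delta_0,\delta_2,\dots,\delta_{n-2}$ back to
$\delta_1,\delta_3,\dots,\delta_{n-1}$. Likewise $u$ takes the basis
$\delta'_0,\delta'_2,\dots,\delta'_{m-2}$ of $B^1$ to the basis
$\delta'_1,\delta'_3,\dots,\delta'_{m-1}$ of $B^5$, and it is bijective on the
quotients $\HFr^1\to\HFr^5$.

For general $R$ use the integral mapping cone $K^q=C^{q+1}\oplus C^{q+4}$,
$-2\le q\le2$, with differential $(a,b)\mapsto(-da,va+db)$. For $q=-1,0,1$ and
any coefficients there is an exact sequence
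\[
\HF^q\xrightarrow{u}\HF^{q+4}\to H^q(K)\to\HF^{q+1}\xrightarrow{u}\HF^{q+5}.
\]
By the case of fields, $H^q(K;\Z/p)=0$ for these $q$ and all odd primes $p$. The
universal coefficient theorem gives $H^q(K;R)=0$, so $u$ is bijective on
$\HF^0(Y;R)$ and $\HF^1(Y;R)$.
\end{proof}

\section{Reducible connections}

The next result and its proof are Donaldson's; compare \cite[\S4]{Fr}.

\begin{prop}\label{don}
If the homology sphere $Y$ bounds a negative definite $4$-manifold $X$ whose form
is not diagonalizable, then $\delta_0\ne0$ on $\HF^4(Y;\Q)$.
\end{prop}

\begin{proof}
By surgery we may assume that $X$ is connected and $b_1(X)=0$. Let $T$ be the
torsion of $H^2(X;\Z)$, and give $\Lambda=H^2(X;\Z)/T$ the norm $|z|^2=-z^2$.
The unit vectors span an orthogonal summand of $\Lambda$, with complement
$\Lambda_0\ne0$. Let $w$ be a shortest non-zero vector of $\Lambda_0$, and write
$|w|^2=m+2$, where $m\ge0$.

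If $z\in w+2\Lambda$ and $|z|\le|w|$, then $z=\pm w$. Indeed, the squared norms
of the lattice vectors $(w\pm z)/2$ add up to at most $|w|^2$. One of them has a
non-zero component in $\Lambda_0$, so the other is zero.

Lift $w$ to $\tilde w\in H^2(X;\Z)$ and add a cylindrical end to $X$. Let $M$ be
the moduli space of instantons with trivial limit in the $\mathrm U(2)$ bundle
with $c_1=\tilde w$ and $c_2=0$. Its dimension is $2|w|^2-3=2m+1$. A reducible
instanton with Chern roots $z_1,z_2$, where $z_1+z_2=\tilde w$, has energy
$|z_1-z_2|^2/4$. By the previous paragraph the moduli spaces of lower energy
contain no reducibles, while $M$ contains $|T|$ of them, with roots
$\tilde w+\tau$ and $-\tau$ for $\tau\in T$.

After the perturbations of \cite{D1}, the irreducible instantons are regular and
each reducible has a neighbourhood which is a cone on $\C P^m$. Choose
$a\in H_2(X;\Z)$ with $\langle w,a\rangle=1$. Then $2\mu(a)$ restricts to the
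same generator of $H^2(\C P^m)$ on each link \cite[\S5.1]{DK}. The orientations
of two links, compared with their complex orientations, differ by
$(-1)^{(\tau-\tau')^2}=1$ \cite{D1}. Remove the cones and cut $M$ down by $m$
generic representatives of $2\mu(a)$, defined by surfaces in general position.
The result is an oriented $1$-manifold whose boundary points add up to $\pm|T|$.

Consider a divergent sequence in this $1$-manifold. Its limit over $X$ is
irreducible, since there are no reducibles of lower energy. A bubble lowers the
dimension by $8$ and removes at most two conditions of codimension $2$. Breaking
at $\theta$ lowers the dimension by at least $4$. So neither occurs, and the
ends come from a single trajectory of index one, running from an irreducible
flat connection to $\theta$. Their number is $\pm\delta b$, where $b\in C^4(Y)$
counts the cut-down moduli spaces of index $2m$ with irreducible limit. The same
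argument for index $2m+1$ and irreducible limit gives $db=0$. Thus
$\delta_0[b]=\pm|T|\ne0$.
\end{proof}

\section{The $h$-invariant}

From now on $\F=\Q$. The space $\HF^*/Z$ lies in even degrees and $B$ in odd
degrees, so by Lemma~\ref{J},
\begin{equation}\label{hdeg}
2h(Y)=\dim\HF^*/Z-\dim B=-\deg j(Y).
\end{equation}
In particular $h(Y)$ is an integer. Reversing the orientation dualizes the Floer
complex and interchanges $\delta_n$ and $\delta'_n$ up to sign, so
$h(\overline Y)=-h(Y)$.

A chain map $\Phi:E(Y)\to E(Y')$ acts on the one-dimensional cohomology over
$\Q(t)$ by a scalar $r(\Phi)$; that is, $\rho\Phi=r(\Phi)\rho$ on cocycles. This
scalar depends only on the homotopy class of $\Phi$ and is multiplicative under
composition. Since $r(\Phi)J(Y)\subset J(Y')$,
\begin{equation}\label{ineq}
2h(Y')\ge2h(Y)-\deg r(\Phi)\qquad\text{if }r(\Phi)\ne0.
\end{equation}
For a map of the form $\Phi_W$, evaluation on $\zeta$ gives
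$r(\Phi_W)=c+O(t^{-1})$. So a definite cobordism has $\deg r=0$ and does not
decrease $h$. It follows that $h$ is a function on the homology cobordism group.

\begin{prop}\label{super}
If $h(Y_1)\ge0$ then $h(Y_1\#Y)\ge h(Y_1)+h(Y)$ for every homology sphere $Y$.
\end{prop}

It is important that there is no condition on the sign of $h(Y)$. For the proof
we observe that a cochain of degree $0$ can be placed on an extra end of a
cobordism without disturbing Section~\ref{Scob}. Fr\o yshov uses such ends, with
$c=1$, in \cite[\S8]{Fr}.

\begin{lemma}\label{extra}
Let $a\in C^0(Y_1)$ and $c\in\Q$ satisfy $da+c\delta'=0$. Let $W$ be a connected
cobordism from $Y_1\sqcup Y$ to $Y'$, all three being homology spheres, with
$H_1(W;\Z)=0$ and $b_2^+(W)=0$. Define $f,\phi,\epsilon,\epsilon'$ as before,
using a path from $Y$ to $Y'$, and taking as limit over $Y_1$ each connection in
the formal sum $a+c\theta$, weighted by its coefficient. Then \eqref{mor} holds
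with this $c$. Up to homotopy, the resulting map $\Phi_W:E(Y)\to E(Y')$ is
independent of the interior data and respects composition with definite
cobordisms along $Y$ or $Y'$.
\end{lemma}

\begin{proof}
We count the ends of the same $1$-manifolds as in the case without $Y_1$. They
lie in moduli spaces of index at most $4$, and are cut out by conditions imposed
away from the new end. Non-trivial reducibles and bubbles require index at least
$5$, as before. The trivial connection over $W$ occurs with weight $c$. So the
degenerations in which nothing escapes along $Y_1$ give exactly the terms of the
desired identities. We show that the others contribute zero.

Suppose a non-constant, possibly broken, trajectory $A_1$ escapes along $Y_1$.
It runs from a connection $\alpha$ occurring in $a+c\theta$ to some $\beta$. Let
$A$ be the rest of the limiting configuration.

If $\beta=\theta$, the total index is $(\ind A_1+3)+\ind A$. Since $\alpha$ is
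trivial or has degree $0$, the first term is a positive multiple of $8$. The
second is at least $-3$, the index of the trivial connection. The total is at
least $5$, so this case does not occur.

If $\beta$ is irreducible, then so is the piece of $A$ adjoining it. By
transversality $A_1$ is a single trajectory of index one, and $A$ belongs to a
cut-down moduli space of dimension zero. Counting these $A$ defines a linear
function of $\beta\in C^1(Y_1)$. The weighted number of such ends is, up to
sign, the value of this function on $da+c\delta'$, which is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{super}]
We have $\deg j(Y_1)=-2h(Y_1)\le0$. By Lemma~\ref{J},
\[
j(Y_1)=c+2\delta(t-v)^{-1}a,\qquad\text{where }c\in\Q,\quad da+c\delta'=0.
\]
Replace $a$ by its component in $C^0$. This preserves the equation
$da+c\delta'=0$ and deletes the odd powers of $t$ from the series. The leading
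power is even, so we still have
\begin{equation}\label{lead}
\deg\bigl(c+2\delta(t-v)^{-1}a\bigr)=-2h(Y_1).
\end{equation}
Let $W_Y$ be the $1$-handle cobordism from $Y_1\sqcup Y$ to $Y_1\#Y$.
Lemma~\ref{extra} gives a chain map $\Phi_{W_Y}:E(Y)\to E(Y_1\#Y)$. Put
$r_Y=r(\Phi_{W_Y})$. By \eqref{ineq} it is enough to show that
$\deg r_Y=-2h(Y_1)$.

First let $Y=S^3$. Then $r_Y=c+2\delta(t-v)^{-1}\epsilon'$. If $c\ne0$, this has
degree $0$, in agreement with \eqref{lead}. If $c=0$, then $a$ is a cocycle and
$\epsilon'$ is its image under the cylinder over $Y_1$ with a ball removed.
Filling in the ball does not change the count, so $\epsilon'$ is cohomologous to
$\pm a$. Again \eqref{lead} gives the claim.

Next let $V:Y\to Y'$ be the trace of a $-1$ surgery, and let
$V':Y_1\#Y\to Y_1\#Y'$ be the trace of the same surgery in the connected sum.
The $1$-handle and the $2$-handle are attached in disjoint places, away from the
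base-point, so $V'\circ W_Y=W_{Y'}\circ V$. Therefore
\[
r(\Phi_{V'})\,r_Y=r_{Y'}\,r(\Phi_V).
\]
Both $V$ and $V'$ are definite, so $\deg r_Y=\deg r_{Y'}$. Since every homology
sphere is connected to $S^3$ by such surgeries and their inverses, the claim
holds for all $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) As $h$ is an odd function on the homology cobordism group, we must show that
$g_1+g_2+g_3=0$ implies $\sum h(g_i)=0$. After permuting the $g_i$, and negating
all of them if necessary, we may assume $h(g_1),h(g_2)\ge0$.
Proposition~\ref{super} gives
\[
h(g_1+g_2)\ge h(g_1)+h(g_2)\ge0.
\]
It therefore applies also to $g_1+g_2$ and $-g_2$, and gives
$h(g_1)\ge h(g_1+g_2)-h(g_2)$. Hence $h(g_1)+h(g_2)=h(g_1+g_2)=-h(g_3)$.

(ii) and (iii). If the form of $X$ is not diagonalizable then $Z\ne\HF^*(Y)$ by
Proposition~\ref{don}. So $\deg j(Y)<0$ by Lemma~\ref{J}, that is, $h(Y)\ge1$.
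This applies to $S=\Sigma(2,3,5)$, the boundary of the $-E_8$ plumbing. There are
just two irreducible flat connections over $S$, both non-degenerate, so
$2h(S)\le2$ by \eqref{hdeg}. Thus $h(S)=1$.

Finally let $X$ be any negative definite manifold bounded by $Y$. As in
\cite{Fr}, take its boundary sum with the plumbing. The form of the sum is not
spanned by unit vectors, so $h(Y)+1=h(Y\#S)\ge1$.
\end{proof}

\end{document}
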